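# Sharp convergence rates and boundary estimates in periodic homogenization of elliptic systems of any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For elliptic systems of order $2m$ with bounded measurable periodic coefficients, we prove the sharp $O(\varepsilon)$ rate in $W^{m-1,2d/(d-1)}$, with no logarithm and no regularity assumption on the homogenized solution. The rate holds in every Lipschitz domain if the homogenized operator is symmetric, and in every $C^1$ domain without symmetry. A counterexample shows that no universal power rate holds for nonsymmetric systems in Lipschitz domains. We also prove a quantitative boundary estimate in $C^1$ domains, which gives the large-scale $C^{m-1,1}$ estimate under the Dini condition.

## 1. Results

### Setting

Let $d\ge2$ and $m,n\ge1$. For $\mathbb R^n$-valued $u$, write $\nabla^mu=(D^\alpha u)_{|\alpha|=m}$. Let $\operatorname{Div}F$ be the functional $\phi\mapsto\int F\cdot\nabla^m\phi$. The matrix $A(y)$ is real, measurable and $\mathbb Z^d$-periodic, with
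$$|A|\le\mu^{-1},\qquad A\xi\cdot\xi\ge\mu|\xi|^2 .\tag{1.1}$$
For periodic $h$, let $\langle h\rangle$ be its mean and $h^\varepsilon(x)=h(x/\varepsilon)$. Put $L_\varepsilon=\operatorname{Div}A^\varepsilon\nabla^m$.

The corrector $\chi\in H^m_{\rm per}$ has mean zero and satisfies $\operatorname{Div}(AP)=0$, where $P=I+\nabla^m\chi$. The homogenized operator is $L_0=\operatorname{Div}\bar A\nabla^m$, with $\bar A=\langle AP\rangle$. It is standard that $\bar A$ satisfies (1.1) with another constant, and that $A^T$ homogenizes to $\bar A^T$.

For $\varepsilon\ge0$ and a bounded Lipschitz domain $\Omega$, let $u_\varepsilon\in H^m(\Omega)$ solve
$$L_\varepsilon u_\varepsilon=f\ \text{ in }\Omega,\qquad D^\gamma u_\varepsilon=g_\gamma\ \text{ on }\partial\Omega\quad(|\gamma|\le m-1).$$
The array $\dot g=(g_\gamma)$ lies in $W\!A^{m,2}(\partial\Omega)$. This is the completion of the arrays of smooth functions in the norm $\sum\|g_\gamma\|_{L^2}+\sum_{|\gamma|=m-1}\|\nabla_{\tan}g_\gamma\|_{L^2}$. Throughout,
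$$p=\frac{2d}{d+1},\qquad q=\frac{2d}{d-1},$$
$\delta$ is the distance to the boundary, and $\|\cdot\|_s$ is the $L^s$ norm. With $\Omega(z,r)=\Omega\cap B(z,r)$, we put
$$\|F\|_{z,r}=\Big(r^{-d}\int_{\Omega(z,r)}|F|^2\Big)^{1/2},\qquad \operatorname{osc}_{z,r}F=\inf_{\xi\text{ constant}}\|F-\xi\|_{z,r}.$$

The same notation is used in graph domains $D=\{x_d>\psi(x')\}$. For these we assume
$$|\nabla\psi|\le M,\qquad|\nabla\psi(x')-\nabla\psi(y')|\le\tau(|x'-y'|),$$
with $\tau\le2M$ nondecreasing. The Lipschitz case is $\tau\equiv2M$, and the $C^1$ case is $\tau(0+)=0$.

### Previous results

The best results I know of are the following.

* **Lipschitz domains, $A=A^T$, general data.** For $m=1$ and Hölder continuous $A$, Kenig, Lin and Shen [KLS] proved
$$\|u_\varepsilon-u_0\|_2\le C_\nu\varepsilon|\ln\varepsilon|^{1/2+\nu}\big(\|f\|_2+\|g\|_{H^1(\partial\Omega)}\big),\qquad\nu>0.$$
They left open whether the logarithm is necessary, even for $f=0$ and smooth $\Omega$. For measurable $A$, the rate $\varepsilon|\ln\varepsilon|$ in $H^{m-1}$ is due to Q. Xu [X] for $m=1$, and to Niu and Y. Xu [NX, Theorem 1.4] for all $m$ and $f\in H^{1-m}$.
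* **The rate $O(\varepsilon)$.** In Lipschitz domains it is known if $A=A^T$ and one also assumes $u_0\in H^{m+1}(\Omega)$ [KLS, Sh1, NSX]. That assumption can fail for smooth data. Without it, the rate is known for homogeneous boundary data in $C^{1,1}$ domains ($m=1$) and in $C^{2m}$ domains [Su1, Su2].
* **Nonsymmetric systems.** Theorem 1.4 of [NX] also asserts the rate $\varepsilon^{1-\nu}$, for all $\nu>0$, in all Lipschitz domains.
* **Boundary regularity.** Theorems 1.1 and 1.3 of [NX] give large-scale $C^{m-1,\lambda}$ estimates in $C^1$ domains and $C^{m-1,1}$ estimates in $C^{1,\theta}$ domains. For $m=1$, Zhuge's theorem [Z] covers $C^1$ graphs with $\int_0^1\tau(t)^\sigma\,dt/t<\infty$ for some $\sigma<1/2$.

### New results

**Theorem A.** *Let $\Omega$ be a bounded domain, and assume one of the following:*

1. *$\Omega$ is Lipschitz and $L_0=L_0^*$ as differential operators;*
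2. *$\Omega$ is $C^1$.*

*Then, for $0<\varepsilon\le1$ and $C=C(d,m,n,\mu,\Omega)$,*
$$\|u_\varepsilon-u_0\|_{W^{m-1,q}(\Omega)}\le C\varepsilon\big(\|f\|_{W^{1-m,p}(\Omega)}+\|\dot g\|_{W\!A^{m,2}(\partial\Omega)}\big),\tag{1.2}$$
$$\sup_{r\ge\varepsilon}\Big(\frac1r\int_{\delta<r}|\nabla^mu_\varepsilon|^2\Big)^{1/2}\le C\big(\|f\|_{W^{1-m,p}(\Omega)}+\|\dot g\|_{W\!A^{m,2}(\partial\Omega)}\big).\tag{1.3}$$

Case 1 includes all symmetric systems and all scalar equations, symmetric or not. Since $p<2<q$, estimate (1.2) improves the rate, the norm of the error and the class of data in [NX, Theorem 1.4]. For $m=1$ it shows that the logarithm in the estimate of [KLS] is unnecessary. Estimate (1.3) is essentially known when $A=A^T$ [Sh1, NSX].

For $A=A^T$, (1.2) and the min-max principle give $|\lambda_{\varepsilon,k}^{-1}-\lambda_{0,k}^{-1}|\le C\varepsilon$ for the Dirichlet eigenvalues in any bounded Lipschitz domain.

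The hypothesis $L_0=L_0^*$ cannot be dropped from case 1.

**Theorem B.** *Let $d=n=2$, $m=1$ and $\Omega=(-1,1)^2\setminus([0,1)\times(-1,0])$. For every $\sigma\in(0,1)$ there are a smooth periodic $A$ satisfying (1.1), a function $f\in C^\infty(\overline\Omega)$ and $c>0$ such that, with $g=0$,*
$$\|u_\varepsilon-u_0\|_{2}\ge c\,\varepsilon^\sigma\qquad\text{for }\varepsilon=1/N\text{ and all large integers }N.$$

Thus the nonsymmetric assertion of [NX, Theorem 1.4] is false as stated. The next theorem strengthens Theorems 1.1 and 1.3 of [NX] without using that assertion.

**Theorem C.** *Let $D$ be a $C^1$ graph domain with $0\in\partial D$, and let $u_\varepsilon,G\in H^m(D(0,1))$. Suppose that $L_\varepsilon u_\varepsilon=f$ in $D(0,1)$ and that $u_\varepsilon-G$ has zero Dirichlet data on $\partial D\cap B(0,1)$. Put*
$$\Theta(r)=\inf\{\|F\|_{0,r}:\ f=\operatorname{Div}F\text{ in }D(0,r)\}+\operatorname{osc}_{0,r}\nabla^mG .$$
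*Then, for $\varepsilon\le r\le1/4$ and $C=C(d,m,n,\mu,M,\tau)$,*
$$\|\nabla^mu_\varepsilon\|_{0,r}\le C\exp\Big(C\int_r^1\tau(t)\frac{dt}t\Big)\Big(\|u_\varepsilon-G\|_{0,1}+\|\nabla^mG\|_{0,1}+\int_r^1\Theta(t)\frac{dt}t\Big).$$

The exponential is always $r^{-o(1)}$. For the data of [NX, Theorem 1.1], with $f\in L^s$, one has $\Theta(t)\le C(t^{m-d/s}\|f\|_s+\|\nabla^mG\|_\infty)$, and that theorem follows. For the data of [NX, Theorem 1.3], $\Theta(t)$ is bounded by a positive power of $t$. So that theorem holds under the Dini condition $\int_0^1\tau(t)\,dt/t<\infty$.

The idea behind Theorem A is the following. Earlier duality arguments take absolute values in an integral of the form $\varepsilon\int h^\varepsilon\,\nabla^{m+1}u_0\,\nabla^mv_0$, which costs a logarithm. We replace $h$ by its mean and bound the remaining signed integral by a higher-order form of Dahlberg's bilinear estimate.

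## 2. Tools

### Carleson weights

Call $k$ a *Carleson weight* if $0\le k\le1/\delta$ and $\int_{\Omega(z,r)}k\le r^{d-1}$ for all $z\in\partial\Omega$ and $r>0$. Define
$$\mathcal N(F)^2=\sup_k\int|F|^2k,\qquad\mathcal S(F)^2=\int|\nabla F|^2\delta,\qquad\|F\|_X=\mathcal N(F)+\mathcal S(F).$$
Carleson's embedding theorem gives $\mathcal N(F)\le C\|F^*\|_{L^2(\partial\Omega)}$, where $F^*$ is the nontangential maximal function.

In a bounded Lipschitz domain one has the scale-invariant weighted Poincaré inequalities [H]
$$\inf_\xi\|F-\xi\|_2\le C\|\delta\nabla F\|_2,\qquad\inf_\xi\|F-\xi\|_q\le C\|\delta^{1/2}\nabla F\|_2 .$$
Also, $cr^{-1}1_{\{\delta<r\}}$ is a Carleson weight. Hence, in bounded $\Omega$,
$$\int_{\delta<r}|F|^2\le Cr\,\mathcal N(F)^2,\qquad\|F\|_q\le C\|F\|_X.\tag{2.1}$$
The first Poincaré inequality, applied in a coordinate cylinder, gives $(\operatorname{osc}_{z,r}F)^2\le Cr^{-d}\int_{\Omega(z,Cr)}|\nabla F|^2\delta^2$. By Fubini's theorem, for $z_0\in\partial\Omega$ and small $s$,
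$$\int_{\partial\Omega\cap B(z_0,s)}\int_0^s(\operatorname{osc}_{z,r}F)^2\,\frac{dr}r\,dS(z)\le C\int_{\Omega(z_0,Cs)}|\nabla F|^2\delta.\tag{2.2}$$

### Regularized distance

We use the Dahlberg–Kenig–Stein change of variables. Let $\varphi_t$ be a standard mollifier on $\mathbb R^{d-1}$, and put $\Lambda(x',t)=(M+1)t+\varphi_t*\psi(x')$. Then $1\le\partial_t\Lambda\le2M+1$. Define $\rho\in C^\infty(D)$ by $\Lambda(x',\rho(x))=x_d$, and set
$$\omega=\sum_{k=2}^{m+1}\rho^{k-1}|\nabla^k\rho|.$$
Then $\rho\approx\delta$, $|\nabla\rho|\le C$ and $\partial_d\rho\ge c$. Moreover, for $z\in\partial D$,
$$\sup_{D(z,r)}\omega+\sup_{x,y\in D(z,r)}|\nabla\rho(x)-\nabla\rho(y)|+\Big(r^{1-d}\int_{D(z,r)}\frac{\omega^2}\rho\Big)^{1/2}\le C\tau(Cr).\tag{2.3}$$

To see this, note that $\nabla\rho=(-\nabla_{x'}\Lambda,1)/\partial_t\Lambda$ and $\omega\le C\sum_{k=2}^{m+1}t^{k-1}|\nabla^k\Lambda|$ at $t=\rho$. For $k\ge2$, $t^{k-1}\nabla^k\Lambda$ is the convolution of $\nabla\psi$, at scale $t$, with a smooth compactly supported kernel of mean zero. Subtract a local constant from $\nabla\psi$, and use Plancherel's theorem for the integral in (2.3).

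In particular, $c\,\omega^2/\rho$ is a Carleson weight. Leibniz's rule gives, for $j\le m=|\alpha|$,
$$|\nabla^j\rho^m|\le C\rho^{m-j},\qquad|D^\alpha\rho^m-m!(\nabla\rho)^\alpha|\le C\omega,\qquad|\nabla^{m+1}\rho^m|\le C\omega/\rho.\tag{2.4}$$
So $\rho^m$ has zero Dirichlet data.

For bounded $\Omega$ we fix finitely many *charts*. These are balls $B_i$ centred on $\partial\Omega$ such that the $\frac12B_i$ cover $\partial\Omega$ and $\Omega$ agrees in $10B_i$ with a rotated graph domain.

### The regularity estimate

We say that $L_0$ has property (R) in $\Omega$ if every $u\in H^m(\Omega)$ with $L_0u=0$ and Dirichlet data $\dot g\in W\!A^{m,2}$ satisfies
$$\|\nabla^mu\|_X\le C\|\dot g\|_{W\!A^{m,2}(\partial\Omega)}.\tag{R}$$
For real, symmetric, strongly elliptic homogeneous systems of order $2m$ with constant coefficients in a bounded Lipschitz domain, two estimates are known:

* $\|(\nabla^mu)^*\|_{L^2(\partial\Omega)}\le C\|\dot g\|_{W\!A^{m,2}}$, by Pipher and Verchota [PV] and Verchota [V, Theorem 6.1];
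* $\mathcal S(\nabla^{m-1}v)\le C\|(\nabla^{m-1}v)^*\|_{L^2(\partial\Omega)}$ for solutions $v$, by Dahlberg, Kenig, Pipher and Verchota [DKPV].

Taking $v=\partial_ju$ shows that **(R) holds in case 1 of Theorem A**. Section 4 proves it in case 2.

## 3. A bilinear estimate

Estimates of the following type are due to Dahlberg [D] for harmonic functions; see [Sh2] for second-order systems. We give a proof for any order, without symmetry.

**Lemma 1.** *Let $W$ be Lipschitz with compact support in a Lipschitz graph domain $D$, and let $L_0H=0$ near $\operatorname{supp}W$. Put $\mathcal G=\sum_{k=1}^{2m-1}\rho^{k-1}|\nabla^kH|$. Then, for every $i$,*
$$\Big|\int\partial_iH\cdot W\Big|\le C\,\mathcal E(W),\qquad\mathcal E(W):=\int\mathcal G\,\big(\rho|\nabla W|+\omega|W|\big).$$

*Proof.* Write $\equiv$ for equality up to $O(\mathcal E(W))$, and $\rho_j=\partial_j\rho$. Multiplying $W$ by a smooth matrix function of $\nabla\rho$ increases $\mathcal E(W)$ by at most a constant factor.

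For $|\gamma|=k\ge1$, put $J_\gamma(W)=\int\rho^{k-1}D^\gamma H\cdot W$. One integration by parts gives
$$J_{\gamma+e_j}(W)\equiv-kJ_\gamma(\rho_jW),\qquad1\le k\le2m-1.\tag{3.1}$$
For $k=1$ this yields $J_{e_i}(\rho_dW)\equiv-J_{e_i+e_d}(W)\equiv J_{e_d}(\rho_iW)$. Hence
$$J_{e_i}(W)\equiv J_{e_d}(\rho_iW/\rho_d).\tag{3.2}$$
Iterating (3.1) and then using (3.2), we obtain
$$J_\gamma(W)\equiv-(2m-1)!\,J_{e_d}\big((\nabla\rho)^\gamma W/\rho_d\big),\qquad|\gamma|=2m.$$
Write $L_0=\sum_{|\gamma|=2m}C_\gamma D^\gamma$ and $\Sigma(\xi)=\sum C_\gamma\xi^\gamma$. The equation gives
$$0=\sum_\gamma J_\gamma(C_\gamma^TW)\equiv-(2m-1)!\,J_{e_d}\big(\Sigma(\nabla\rho)^TW/\rho_d\big).$$
By ellipticity, $\Sigma(\nabla\rho)$ is uniformly invertible. Replacing $W$ by $\rho_d\Sigma(\nabla\rho)^{-T}W$ gives $J_{e_d}(W)\equiv0$. Now use (3.2). ∎

Let $\Omega$ be bounded and Lipschitz, and let $L_0H=0$ in $\Omega$. In each chart, interior estimates give $\int\mathcal G^2\rho\le C\mathcal S(H)^2$. A partition of unity, the Cauchy–Schwarz inequality and (2.3) then give
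$$\Big|\int_\Omega\partial_iH\cdot W\Big|\le C\,\mathcal S(H)\,\|W\|_X\qquad\text{for }W\in\operatorname{Lip}_c(\Omega).\tag{3.3}$$
We apply these estimates componentwise to arrays of solutions.

**Lemma 2.** *Let $\Omega$ be bounded and Lipschitz. There are $c_1,C>0$ such that, for all small $h>0$ and all $H\in L^2(\Omega)$ with $L_0H=0$,*
$$\mathcal N(1_{\{\delta>h\}}H)\le CT,\qquad T^2:=\int_{\delta>c_1h}|\nabla H|^2\delta+\|H\|_2^2 .$$

*Proof.* We use a bounded potential, as in Uchiyama's approach to the Carleson embedding.

Away from $\partial\Omega$ the estimate is trivial, so fix a chart $B$ with graph domain $D$. Take $\zeta\in C_c^\infty(3B)$ equal to $1$ on $2B$. Put $H_h=H(\cdot+\frac h2e_d)$ and $Z=\zeta H_h$.

If $k$ is a Carleson weight on $\Omega$, then $(k1_{B\cap\{\delta>h\}})(\cdot+\frac h2e_d)$ is a bounded multiple of one on $D$. So it suffices to prove $\mathcal N(Z)\le CT$ in $D$. Note that $\mathcal N(Z)<\infty$, since $Z$ is smooth on $\overline D$ with bounded support.

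Form $\mathcal G$ from $H_h$. Since $\delta(x+\frac h2e_d)\approx\delta(x)+h$, interior estimates give, for suitable $c_1$,
$$\int_{D\cap3B}\big(\mathcal G^2\rho+|H_h|^2\big)+\mathcal S(Z)^2\le CT^2.$$

Pass to the bi-Lipschitz coordinates $(x',t)=(x',\rho(x))\in\mathbb R^d_+$. By monotone convergence it is enough to consider a Carleson weight $k$ with compact support in $\mathbb R^d_+$. Let $\Phi$ be the Green potential of $k/t$. Thus $-t\Delta\Phi=k$, and $\Phi=0$ on $\{t=0\}$.

For points $X,Y$ at heights $t,s$, the Green function is at most $Cts|X-Y|^{-d}$, and its integral over $B(X,t/2)$ is $Ct^2$. Use $k\le1/s$ in that ball and the Carleson condition on dyadic annuli outside it. This gives $0\le\Phi\le C$. Since $|\Delta\Phi|\le t^{-2}$, also $t|\nabla\Phi|\le C$.

For a standard cutoff $\eta$ on a boundary ball of radius $r$, testing with $t\Phi\eta^2$ gives
$$\int t\eta^2|\nabla\Phi|^2=\int k\Phi\eta^2+\int\Phi^2\eta\,\partial_t\eta-2\int t\eta\Phi\,\nabla\Phi\cdot\nabla\eta\le Cr^{d-1}.$$
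Hence $ct|\nabla\Phi|^2$ is a Carleson weight.

Since $k=\operatorname{div}(\Phi e_d-t\nabla\Phi)$,
$$\int|Z|^2k=\int t\,\nabla\Phi\cdot\nabla|Z|^2-2\int\Phi Z\cdot\partial_tZ .$$
The first term on the right is at most $CT\mathcal N(Z)$. In the original coordinates, the last integral equals
$$\int_D\partial_dH_h\cdot W+O(T^2),\qquad W=\zeta\Phi Z.$$
The function $W$ is Lipschitz and vanishes on $\partial D$, and $H_h$ is smooth up to $\partial D$. So Lemma 1 applies, by approximation in $H^1_0$. Moreover,
$$\mathcal E(W)\le C\int\mathcal G\big[(\rho|\nabla\Phi|+\omega+\rho)|Z|+\rho|\nabla Z|\big]\le CT(\mathcal N(Z)+T).$$
Taking the supremum over $k$ gives $\mathcal N(Z)^2\le CT(\mathcal N(Z)+T)$, and the lemma follows. ∎

## 4. Property (R) in $C^1$ domains

**Lemma 3.** *Let $D$ be a $C^1$ graph domain and let $\kappa>0$. There are $\theta\in(0,\frac12)$, $r_*\in(0,\frac12)$ and $C_\kappa$, depending only on $\kappa,d,m,n,\mu,M,\tau$, with the following property. Let $z\in\partial D$ and $r\le r_*$. If $w\in H^m(D(z,r))$ solves $L_0w=\operatorname{Div}F$ and has zero Dirichlet data on $\partial D\cap B(z,r)$, then*
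$$\inf_{c\in\mathbb R^n}\|\nabla^m(w-c\rho^m)\|_{z,\theta r}\le\kappa\|\nabla^mw\|_{z,r}+C_\kappa\operatorname{osc}_{z,r}F .$$

*Proof.* First let $L_0w=0$ in the unit half-ball $\{b\cdot x>0\}$, with zero data on the flat part. Then $w$ is smooth up to that part, and its Taylor polynomial of degree $m$ at $0$ has the form $c(b\cdot x)^m$. Hence
$$\|\nabla^m(w-c(b\cdot x)^m)\|_{0,\theta}\le C_0\theta\|\nabla^mw\|_{0,1}.\tag{4.1}$$
Fix $\theta$ with $C_0\theta\le\kappa/2$.

Suppose that the lemma fails with $r_*=1/j$ and $C_\kappa=j$ for each large $j$. The coefficients $\bar A_j$ and the domains may vary with $j$. Rescale to $z=0$ and $r=1$, and normalize $\|\nabla^mw_j\|_{0,1}=1$. The left side is then at most $\theta^{-d/2}$. So, after subtracting constants, $F_j\to0$ in $L^2$.

Extend all functions by zero and pass to a subsequence, so that $\bar A_j\to\bar A$. By (2.3) and (2.4), the domains converge to a half-space $\{b\cdot x>0\}$, and $\nabla^m\rho_j^m\to\nabla^m(b\cdot x)_+^m$ in $L^2(B(0,1))$. By Poincaré's inequality we may also assume that $w_j\to w$ weakly in $H^m$ and strongly in $H^{m-1}$. The limit solves the flat problem.

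Let $0\le\zeta\in C_c^\infty(B(0,1))$. Testing the equations with $\zeta w_j$ and $\zeta w$ shows that
$$\int\zeta\,\bar A_j\nabla^mw_j\cdot\nabla^mw_j\to\int\zeta\,\bar A\nabla^mw\cdot\nabla^mw .$$
By ellipticity, $\nabla^mw_j\to\nabla^mw$ strongly in $L^2(B(0,\frac12))$. By (4.1), the left side in the lemma is less than $\kappa$ for large $j$. This is a contradiction. ∎

**Proposition 4.** *In a bounded $C^1$ domain, every $L_0$ has property (R).*

*Proof.* Let $L_0u=0$ with $\|\dot g\|_{W\!A^{m,2}}=1$. Let $v$ solve $\Delta^mv=0$ with the same data. The symmetric case gives $\|\nabla^mv\|_X\le C$. The difference $w=u-v\in H^m_0(\Omega)$ satisfies
$$L_0w=-\operatorname{Div}(\bar A\nabla^mv),\qquad\|\nabla^mw\|_2\le C.$$

Assign each $z\in\partial\Omega$ to the first chart with $z\in\frac12B_i$, and use the function $\rho$ of that chart. Let $r\le r_0$, where $r_0$ is small and will be fixed last. Constants written $C$ do not depend on $r_0$. Put $K(z,r)=\Omega(z,r)\cap\{\delta>r/2\}$ and
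$$E(z,r)=\inf_c\|\nabla^m(w-c\rho^m)\|_{z,r},\qquad\beta(z,r)=\operatorname{osc}_{z,r}\nabla^m\rho^m,\qquad a(z,r)=\|1_{K(z,r)}\nabla^mw\|_{z,r}.$$
By (2.3) and (2.4), $\beta\le C\tau(Cr_0)$. Also, both $|\nabla^m\rho^m|$ and $r^{-d}|K(z,r)|$ are bounded below. So the minimizer in $E$ satisfies $|c|\le C(E+a)$.

Apply Lemma 3, with $\kappa=1/4$, to $w-c\rho^m$. For small $r_0$ this gives
$$E(z,\theta r)\le\tfrac12E(z,r)+C\operatorname{osc}_{z,r}\nabla^mv+C\beta a.$$
The triangle inequality gives
$$\operatorname{osc}_{z,r}\nabla^mu\le2E(z,r)+\operatorname{osc}_{z,r}\nabla^mv+C\beta a .$$

Let $[\cdot]_h$ be the norm of $L^2(\partial\Omega\times(2h,r_0);dS\,dr/r)$. Then $[E]_h$ is finite and at most $[E(\cdot,\theta\,\cdot)]_h+C(r_0)$. By (2.2), $[\operatorname{osc}\nabla^mv]_h\le C$. Therefore
$$[\operatorname{osc}\nabla^mu]_h\le C(r_0)+C[\beta a]_h.\tag{4.2}$$

By Fubini's theorem, $[\beta a]_h^2\le\int_{\delta>h}|\nabla^mw|^2k$, where
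$$k(x)=\int_{\partial\Omega}\int_0^{r_0}1_{K(z,r)}(x)\,r^{-d}\beta(z,r)^2\,\frac{dr}r\,dS(z).$$
Only pairs with $\delta(x)<r<2\delta(x)$ and $|z-x|<2\delta(x)$ contribute. So $k\le C\tau(Cr_0)^2/\delta$. By (2.2)–(2.4), after covering by balls of radius $r_0$ if $s$ is large,
$$\int_{\Omega(z_0,s)}k\le C\int_{\partial\Omega\cap B(z_0,3s)}\int_0^{\min(2s,r_0)}\beta^2\,\frac{dr}r\,dS\le C\tau(Cr_0)^2s^{d-1}.$$
Thus, with $N_h=\mathcal N(1_{\{\delta>h\}}\nabla^mu)<\infty$,
$$[\beta a]_h\le C\tau(Cr_0)(N_h+1).\tag{4.3}$$

Finally, let $R=\max(4,2/c_1)$. Interior estimates give
$$\delta(x)|\nabla^{m+1}u(x)|\le C\operatorname{osc}_{z,r}\nabla^mu$$
whenever $z\in\partial\Omega\cap B(x,2\delta(x))$ and $R\delta(x)<r<2R\delta(x)$. Square this, average in $(z,r)$ and integrate in $x$. Using the energy bound where $\delta\ge r_0/(2R)$, we get
$$\int_{\delta>c_1h}|\nabla^{m+1}u|^2\delta\le C[\operatorname{osc}\nabla^mu]_h^2+C(r_0).\tag{4.4}$$

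Lemma 2 and (4.2)–(4.4) give $N_h\le C(r_0)+C\tau(Cr_0)N_h$. Fix $r_0$ so that the last term can be absorbed. Then $N_h$ and the left side of (4.4) are bounded uniformly in $h$. Let $h\to0$. ∎

## 5. Proof of Theorem A

In both cases, $L_0$ and $L_0^*$ have property (R). Normalize the norm of the data to be $1$. Steps 1 and 2 adapt [Sh1, NSX], and the use of duality follows Suslina [Su1]. The new ingredient is Step 4.

### Step 1. Decomposition of $u_0$

Write $f=\sum_{|\alpha|\le m-1}D^\alpha f^\alpha$ with $f^\alpha\in L^p$, extended by zero. Convolution with a fundamental solution, the Calderón–Zygmund estimate and a cutoff give $u'$ with $L_0u'=f$ in $\Omega$ and $\|u'\|_{W^{m+1,p}(\mathbb R^d)}\le C$.

The trace maps $W^{1,p}$ into $L^2(\partial\Omega)$. So the Dirichlet data of $u'$ are bounded in $W\!A^{m,2}$. Applying (R) to $u_0-u'$, we get
$$\nabla^mu_0=G+H,\qquad L_0H=0,\qquad\|G\|_{W^{1,p}(\mathbb R^d)}+\|H\|_X\le C,$$
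where $G=\nabla^mu'$. By (2.1), Sobolev's inequality and the trace inequality on translated graphs,
$$\|G\|_q+\|H\|_q\le C,\qquad\int_{\Omega\cap\{\delta<r\}}(|G|^2+|H|^2)\le Cr.\tag{5.1}$$

Let $\ell=\sqrt d\,\varepsilon$ and $F^\sharp(x)=\sup_{B(x,\ell)}|F|$. Summing over the cells of $\varepsilon\mathbb Z^d$ gives, for periodic $h$,
$$\|h^\varepsilon F\|_s\le\langle|h|^s\rangle^{1/s}\|F^\sharp\|_s,\qquad\Big|\int(h^\varepsilon-\langle h\rangle)F\Big|\le C\varepsilon\langle|h|\rangle\|(\nabla F)^\sharp\|_1.\tag{5.2}$$

Choose $\eta\in C_c^\infty(\Omega;[0,1])$ with $\eta=0$ for $\delta\le8\ell$, $\eta=1$ for $\delta\ge10\ell$, and $|\nabla^k\eta|\le C\varepsilon^{-k}$. Let $S$ be convolution with a standard mollifier supported in $B(0,\varepsilon)$. Put
$$U=\eta\,(SG+H).$$
Note that $H$ is not mollified.

For $x\in\Omega$ with $\delta(x)>7\ell$, define
$$a(x)=\operatorname*{avg}_{B(x,2\ell)}|G|+\operatorname*{avg}_{B(x,\delta(x)/2)}|H|,\qquad b(x)=\operatorname*{avg}_{B(x,2\ell)}|\nabla G|.$$
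Set $a=b=0$ elsewhere. We have $\frac1p-\frac12=\frac12-\frac1q=\frac1{2d}$. So (5.1), Jensen's and Young's inequalities and a dyadic decomposition in $\delta$ give
$$\|a\|_q+\|b\|_p+\varepsilon\|b\|_q\le C,\qquad\int_{\delta<r}a^2\le Cr,\qquad\|a/\delta\|_2+\|b\|_2\le C\varepsilon^{-1/2}.\tag{5.3}$$

Interior estimates give $(\nabla^kH)^\sharp\le C\delta^{-k}a$ where $\delta>7\ell$. Hence
$$U^\sharp\le Ca,\qquad(\nabla^kU)^\sharp\le C(\delta^{-k}a+\varepsilon^{1-k}b)\quad(k\ge1).\tag{5.4}$$
On each cell $Q$ of side $\varepsilon$, the Sobolev–Poincaré inequality gives
$$\|G-SG\|_{L^2(Q)}\le C\varepsilon^{1/2}\|\nabla G\|_{L^p(3Q)}.\tag{5.5}$$
Since $p<2$, summing over cells and using (5.1) gives
$$\nabla^mu_0-U=(1-\eta)\nabla^mu_0+\eta(G-SG),\qquad\|\nabla^mu_0-U\|_2\le C\varepsilon^{1/2}.\tag{5.6}$$

### Step 2. Energy estimate

Let $w=u_\varepsilon-u_0-\varepsilon^m\chi^\varepsilon U\in H^m_0(\Omega)$. By [NSX, Lemma 2.1], there are flux correctors $\mathfrak B^{\gamma\alpha}=-\mathfrak B^{\alpha\gamma}$, bounded in $H^m_{\rm per}$, with
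$$(AP-\bar A)^\alpha=\sum_{|\gamma|=m}D^\gamma\mathfrak B^{\gamma\alpha}.$$
Antisymmetry gives $\sum_{\alpha,\gamma}D^\alpha D^\gamma\big((\mathfrak B^{\gamma\alpha})^\varepsilon U\big)=0$. Together with $L_\varepsilon u_\varepsilon=L_0u_0$ and Leibniz's rule, this yields
$$L_\varepsilon w=\operatorname{Div}R,\qquad R=(\bar A-A^\varepsilon)(\nabla^mu_0-U)+\sum_{k=1}^m\varepsilon^kc_k^\varepsilon\,\nabla^kU.\tag{5.7}$$
The periodic tensors $c_k$ are formed from $A\nabla^{m-k}\chi$ and $\nabla^{m-k}\mathfrak B$, so they are bounded in $L^2_{\rm per}$. The energy inequality, (5.2) and (5.4) give
$$\|R\|_2+\|\nabla^mw\|_2+\|\nabla^mu_\varepsilon-P^\varepsilon U\|_2\le C\big(\|\nabla^mu_0-U\|_2+\varepsilon\|a/\delta\|_2+\varepsilon\|b\|_2\big).\tag{5.8}$$
By (5.3) and (5.6), the right side is at most $C\varepsilon^{1/2}$. Also $\int_{\delta<r}|P^\varepsilon U|^2\le C(r+\varepsilon)$, by (5.2)–(5.4). This proves (1.3).

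Since $\chi\in H^m_{\rm per}\subset W^{m-1,q}_{\rm per}$, the same estimates give
$$\|\varepsilon^m\chi^\varepsilon U\|_{W^{m-1,q}}\le C\varepsilon(\|a\|_q+\varepsilon\|b\|_q)\le C\varepsilon.$$
It remains to show that $|\langle F,w\rangle|\le C\varepsilon$ for every $F$ of norm $1$ in $W^{1-m,p}=(W_0^{m-1,q})^*$.

### Step 3. Duality

Let $v_\varepsilon\in H^m_0(\Omega)$ solve $L_\varepsilon^*v_\varepsilon=F$. Apply Steps 1 and 2 to this problem, and denote the resulting objects by $G',H',U',P',a',b'$. By (5.3),
$$\int(\varepsilon\delta^{-2}a+b)\,a'+\int a\,(\varepsilon\delta^{-2}a'+b')\le C.\tag{5.9}$$
By (5.7), and (5.8) for both problems,
$$\langle F,w\rangle=\int R\cdot\nabla^mv_\varepsilon=\int R\cdot P'^{\,\varepsilon}U'+O(\varepsilon)=\sum_{k=0}^mI_k+O(\varepsilon).$$
Here
$$I_0=\int(\bar A-A^\varepsilon)(\nabla^mu_0-U)\cdot P'^{\,\varepsilon}U',\qquad I_k=\varepsilon^k\int h_k^\varepsilon\cdot(\nabla^kU\otimes U'),$$
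where $h_k$ is a product of $c_k$ and $P'$. Thus $\langle|h_k|\rangle\le C$.

Split $I_0$ as in (5.6). The part containing $1-\eta$ is supported in $\{\delta\le10\ell\}$. There both $\nabla^mu_0$ and $P'^{\,\varepsilon}U'$ have $L^2$ norm $O(\varepsilon^{1/2})$, so this part is $O(\varepsilon)$.

For the other part, on each cell we have
$$\|P'^{\,\varepsilon}U'\|_{L^2(Q)}\le C\varepsilon^{d/2}\sup_Q|U'|\le C\varepsilon^{1/2}\|a'\|_{L^q(Q)}.$$
By (5.5), that part is at most
$$C\varepsilon\sum_Q\|\nabla G\|_{L^p(3Q)}\|a'\|_{L^q(Q)}\le C\varepsilon.$$

For $k\ge2$, estimates (5.2), (5.4) and (5.9) give
$$|I_k|\le C\varepsilon\int(\varepsilon\delta^{-2}a+b)a'\le C\varepsilon.$$

### Step 4. The critical term $I_1$

Since $|\nabla\eta|\le C\varepsilon\delta^{-2}$, we have $(\nabla U-\eta\nabla H)^\sharp\le C(\varepsilon\delta^{-2}a+b)$. By (5.2) and (5.9),
$$I_1=\varepsilon\int h_1^\varepsilon\cdot\Xi+O(\varepsilon),\qquad\Xi=\eta\nabla H\otimes U'.$$
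Moreover, $(\nabla\Xi)^\sharp\le C(\delta^{-2}aa'+\delta^{-1}ab')$, and this has integral $O(\varepsilon^{-1})$ by (5.3). The second inequality in (5.2) therefore gives
$$I_1=\varepsilon\langle h_1\rangle\cdot\int\Xi+O(\varepsilon).$$

The components of $\int\Xi$ are
$$\int\partial_iH\otimes\eta^2H'-\int H\otimes\partial_i(\eta^2SG').$$
The second integral is bounded, by (5.9). By (5.1), $\int|\nabla\eta|^2|H'|^2\delta\le C$, so $\|\eta^2H'\|_X\le C$. The bilinear estimate (3.3) now bounds the first integral. Hence $|I_1|\le C\varepsilon$, which proves (1.2). ∎

**Sharpness.** Let $h$ be smooth and periodic, and let $\phi\in C_c^\infty(\Omega)$. By (5.6) and (5.8),
$$\int\nabla^m(u_\varepsilon-u_0)\cdot h^\varepsilon\phi\to\int_\Omega\big\langle(\nabla^m\chi)\nabla^mu_0(x)\cdot h\big\rangle\,\phi(x)\,dx.$$
After one integration by parts, the left side is at most $C\varepsilon^{-1}\|u_\varepsilon-u_0\|_{H^{m-1}}$. So the order $\varepsilon$ in (1.2) is exact unless $\chi(y)\nabla^mu_0(x)\equiv0$.

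## 6. Proof of Theorem B

Verchota and Vogel [VV] showed that $L^2$ solvability can fail for nonsymmetric systems in planar Lipschitz domains. We combine a corner singularity of this kind with Tartar's observation that a change of variables fixing the boundary of a region cannot be detected from outside it.

We construct a complex scalar equation with $\operatorname{Re}(A\xi\cdot\bar\xi)\ge\mu|\xi|^2$. This is a real $2\times2$ system satisfying (1.1). In this section the dot product is bilinear.

**The homogenized problem.** For $K>1$, put
$$A_0=\begin{pmatrix}K&\frac i2(1-K)\\ \frac i2(1-K)&1\end{pmatrix},\qquad\lambda=\frac{2\pi i}{\ln K+3\pi i}.$$
Then $\operatorname{Re}(A_0\xi\cdot\bar\xi)=K|\xi_1|^2+|\xi_2|^2$ and $\operatorname{div}A_0\nabla=(\partial_2-iK\partial_1)(\partial_2+i\partial_1)$. Choose $K$ so that
$$2\operatorname{Re}\lambda=\frac{12\pi^2}{\ln^2K+9\pi^2}=\sigma.$$

In the sector $0\le\arg x\le3\pi/2$, let
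$$V(x)=(x_1+iKx_2)^\lambda-(x_1-ix_2)^\lambda,$$
with arguments taken in $[0,3\pi/2]$ and $[-3\pi/2,0]$ respectively. Then $\operatorname{div}A_0\nabla V=0$ and $|\nabla V|\le C|x|^{\sigma/2-1}$. By the choice of $\lambda$, $V$ vanishes on both sides of the sector.

Take $\zeta\in C_c^\infty(B(0,\frac12))$ equal to $1$ near $0$. Set
$$u_0=\zeta V\in H^1_0(\Omega),\qquad f=-\operatorname{div}A_0\nabla u_0\in C^\infty(\overline\Omega).$$
This $u_0$ already contradicts [NX, Lemma 3.2], because $\int_{\delta<\varepsilon}|\nabla u_0|^2\ge c\varepsilon^\sigma$.

**The periodic coefficients.** Let $B=B((\frac12,0),\frac14)$. Let $\phi\in C_c^\infty(B;\mathbb R)$, to be chosen below, be extended periodically. For small $t>0$, put
$$\Phi(y)=y+t\phi(y)e_2,\qquad J=\nabla\Phi,\qquad A=(\det J)\,J^{-1}A_0J^{-T}.$$
Then $A$ is smooth, periodic and elliptic.

By change of variables, $\xi\cdot\Phi(y)$ solves $\operatorname{div}A\nabla u=0$. It differs from $\xi\cdot y$ by a periodic function, and its flux is $(\det J)J^{-1}A_0\xi$. The matrix $(\det J)J^{-1}$ has mean $I$, so $\bar A=A_0$.

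Write $A=A_0+tA_1+O(t^2)$. Direct computation gives
$$A_1\nabla V\cdot\nabla V=\nabla\phi\cdot\mathbf T,\qquad\mathbf T=(A_0\nabla V\cdot\nabla V)e_2-2(\partial_2V)A_0\nabla V.$$
Since $A_0=A_0^T$, we have $\operatorname{div}\mathbf T=0$. At a point $(s,0)$ with $s>0$,
$$-\mathbf T\cdot e_2=(\partial_2V)^2=-\lambda^2(K+1)^2s^{2\lambda-2}.$$
Let $B_k^+$ be the upper half of $B+ke_1$. The divergence theorem gives
$$\mathfrak c:=\sum_{k\ge0}\int_{B_k^+}A_1\nabla V\cdot\nabla V=-\lambda^2(K+1)^2\int_{1/4}^{3/4}\phi(s,0)Z(s)\,ds,\qquad Z(s)=\sum_{k\ge0}(s+k)^{2\lambda-2}.$$
The sums converge absolutely because $\sigma<1$. The function $Z$ is real analytic on $(0,\infty)$, and $Z(s)-Z(s+1)\ne0$. So $Z$ does not vanish identically on $(\frac14,\frac34)$. Fix $\phi$ with $\mathfrak c\ne0$.

**Removing the interior discs.** Let $\varepsilon=1/N$. Each disc $\varepsilon(B+k)$, $k\in\mathbb Z^2$, lies inside $\Omega$, lies outside $\Omega$, or is bisected by a horizontal side of $\Omega$. Let $T_\varepsilon\subset\Omega$ be the union of the resulting half-discs. Those meeting $\operatorname{supp}\zeta$ have the form $\varepsilon B_k^+$ with $k\ge0$. Hence
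$$\int_{T_\varepsilon}|\nabla u_0|^2\le C\varepsilon^\sigma\sum_{k\ge0}(k+1)^{\sigma-2}\le C\varepsilon^\sigma.\tag{6.1}$$
Here and below, constants are independent of small $t$ and $\varepsilon$.

Let $\Psi:\Omega\to\Omega$ equal $\varepsilon\Phi(x/\varepsilon)$ on the interior discs and the identity elsewhere. It is uniformly bi-Lipschitz. Poincaré's inequality on each disc gives
$$\|v\circ\Psi-v\|_2\le C\varepsilon\|\nabla v\|_2.$$
Write $u_\varepsilon=\tilde u\circ\Psi$, so that $\|u_\varepsilon-\tilde u\|_2\le C\varepsilon$.

Put $\mathcal M=1_{T_\varepsilon}(A^\varepsilon-A_0)$, which is $O(t)$. Changing variables gives
$$\int(A_0+\mathcal M)\nabla\tilde u\cdot\nabla v=\int f\,(v\circ\Psi),\qquad v\in H^1_0(\Omega).$$
Therefore $z=\tilde u-u_0$ satisfies
$$\int(A_0+\mathcal M)\nabla z\cdot\nabla v=-\int\mathcal M\nabla u_0\cdot\nabla v+O(\varepsilon\|\nabla v\|_2).$$

Taking $v=\bar z$ and using (6.1), we get $\|\nabla z\|_2\le C(t\varepsilon^{\sigma/2}+\varepsilon)$. Taking $v=u_0$, we get
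$$\int fz=\int A_0\nabla z\cdot\nabla u_0=-t\int_{T_\varepsilon}A_1^\varepsilon\nabla u_0\cdot\nabla u_0+O(t^2\varepsilon^\sigma+\varepsilon).$$
By homogeneity of $V$, the last integral is $\mathfrak c\,\varepsilon^{2\lambda}+O(\varepsilon)$. Indeed, the cutoff affects only the terms with $k\ge c/\varepsilon$, and these contribute $O(\varepsilon)$. Thus
$$\Big|\int f(u_\varepsilon-u_0)\Big|\ge(t|\mathfrak c|-Ct^2)\varepsilon^\sigma-C\varepsilon .$$
Fix $t$ small, and then take $N$ large. ∎

## 7. Proof of Theorem C

We follow the excess-decay method of Armstrong and Smart [AS] and Shen [Sh1], with $c\rho^m$ in place of polynomials. This makes the geometric error linear in $\tau$.

We use two standard estimates in Lipschitz domains; see [B] and [NX, Lemma 2.4]. Suppose that $L_\varepsilon v=\operatorname{Div}F$ in $\Omega(z,r)$, where $\varepsilon\ge0$, with zero Dirichlet data on $\partial\Omega\cap B(z,r)$.

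* **Caccioppoli:** $\|\nabla^mv\|_{z,r/2}\le Cr^{-m}\|v\|_{z,r}+C\|F\|_{z,r}$.
* **Meyers:** for some $s>2$, the same holds with $L^s$ averages of $\nabla^mv$ and $F$. For solutions in $H^m_0$ of a bounded Lipschitz domain, $\|\nabla^mv\|_s\le C\|F\|_s$.

Fix such an $s$, depending only on $d,m,n,\mu,M$, and put $\sigma=\frac12-\frac1s$.

**Step 1. A rough rate.** Suppose that $L_\varepsilon v_\varepsilon=L_0v_0=0$ in a bounded Lipschitz domain $O$, with $v_\varepsilon-v_0\in H^m_0(O)$ and $\varepsilon\le1$. The derivation of (5.8) did not use (R). Apply it with the decomposition $\nabla^mv_0=0+H$, so that $b=0$.

By Hölder's inequality, the right side of (5.8) is at most $C\varepsilon^\sigma\|H\|_s$. Also $\|\varepsilon^m\chi^\varepsilon U\|_2\le C\varepsilon\|H\|_2$. Hence
$$\|v_\varepsilon-v_0\|_{L^2(O)}\le C\varepsilon^\sigma\|\nabla^mv_0\|_{L^s(O)}.\tag{7.1}$$

**Step 2. Approximation.** Put $w=u_\varepsilon-G$ and
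$$E(r)=\inf_{c\in\mathbb R^n}r^{-m}\|w-c\rho^m\|_{0,r}.$$
Let $c_r$ be the minimizer, let $\xi_r$ be the mean of $\nabla^mG$ on $D(0,r)$, and put $Y(r)=E(r)+|c_r|+|\xi_r|$. Caccioppoli's inequality gives
$$\|\nabla^mu_\varepsilon\|_{0,r/2}\le C(Y(r)+\Theta(r)).\tag{7.2}$$

We claim that there is $c_0=c_0(M)\in(0,1)$ with the following property. For $\varepsilon\le r\le1$, some solution of $L_0w_0=0$ in $D(0,c_0r)$, with zero Dirichlet data on $\partial D$, satisfies
$$r^{-m}\|w-w_0\|_{0,c_0r}\le C(\varepsilon/r)^\sigma Y(r)+C\Theta(r).\tag{7.3}$$

By scaling, take $r=1$. Let $\pi$ be a polynomial with $\nabla^m\pi=\xi_1$. Let $w_1\in w+H^m_0(D(0,1))$ solve $L_\varepsilon(w_1+\pi)=0$. The energy estimate gives $\|w-w_1\|_2\le C\Theta(1)$.

Choose a coordinate cylinder $O$ with $D(0,c_0)\subset O\subset D(0,\frac12)$. Let $w_0\in w_1+H^m_0(O)$ solve $L_0w_0=0$. The two Meyers estimates give
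$$\|\nabla^mw_0\|_{L^s(O)}\le C\|\nabla^mw_1\|_{L^s(O)}\le C(Y(1)+\Theta(1)).$$
Applying (7.1) to $w_1+\pi$ and $w_0+\pi$ proves (7.3).

**Step 3. Decay.** Let $\varepsilon\le r\le r_*$. By (2.3) and (2.4), the function $v=w_0-c_r\rho^m$ solves $L_0v=\operatorname{Div}F$ with $|F|\le C|c_r|\tau(Cr)$.

Apply Lemma 3 at radius $c_0r/2$, together with the Poincaré and Caccioppoli inequalities. With $\vartheta=\theta c_0/2$, this gives
$$\inf_c(\vartheta r)^{-m}\|w_0-c\rho^m\|_{0,\vartheta r}\le C\kappa\,r^{-m}\|v\|_{0,c_0r}+C_\kappa|c_r|\tau(Cr),$$
where $C$ does not depend on $\kappa$. Fix $\kappa$ small and use (7.3). We obtain
$$E(\vartheta r)\le\tfrac12E(r)+Ce(r)Y(r)+C\Theta(r),\qquad e(r)=(\varepsilon/r)^\sigma+\tau(Cr).$$

**Step 4. Iteration.** By minimality, $|c_{\vartheta r}-c_r|\le C_1E(r)$ with some $C_1\ge1$, and $|\xi_{\vartheta r}-\xi_r|\le C\Theta(r)$. So $\tilde Y(r)=2C_1E(r)+|c_r|+|\xi_r|$ satisfies
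$$\tilde Y(\vartheta r)\le(1+Ce(r))\tilde Y(r)+C\Theta(r).\tag{7.4}$$

Put $r_i=\vartheta^ir_*$. Given $\varepsilon\le r\le r_*/2$, choose $j$ with $r_{j+1}<2r\le r_j$. The function $\tau$ is bounded and nondecreasing, and $\Theta(t)\le C\Theta(t')$ for $t\le t'\le2t$. Therefore
$$\sum_{i\le j}e(r_i)\le C+C\int_r^1\tau(t)\frac{dt}t,\qquad\sum_{i\le j}\Theta(r_i)\le C\int_r^1\Theta(t)\frac{dt}t .$$
Also $\tilde Y(r_*)\le C(\|w\|_{0,1}+\|\nabla^mG\|_{0,1})$. Iterating (7.4) and applying (7.2) at radius $r_j$ proves the theorem for $r\le r_*/2$. For $r_*/2<r\le1/4$, use (7.2) at radius $1/2$. ∎

## References

* **[AS]** S. Armstrong, C. Smart, *Quantitative stochastic homogenization of convex integral functionals*, Ann. Sci. Éc. Norm. Supér. 49 (2016).
* **[B]** A. Barton, *Gradient estimates and the fundamental solution for higher-order elliptic systems with rough coefficients*, Manuscripta Math. 151 (2016).
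* **[D]** B. Dahlberg, *Poisson semigroups and singular integrals*, Proc. Amer. Math. Soc. 97 (1986).
* **[DKPV]** B. Dahlberg, C. Kenig, J. Pipher, G. Verchota, *Area integral estimates for higher order elliptic equations and systems*, Ann. Inst. Fourier 47 (1997), 1425–1461.
* **[H]** R. Hurri-Syrjänen, *An improved Poincaré inequality*, Proc. Amer. Math. Soc. 120 (1994).
* **[KLS]** C. Kenig, F. Lin, Z. Shen, *Convergence rates in $L^2$ for elliptic homogenization problems*, Arch. Ration. Mech. Anal. 203 (2012); arXiv:1103.0023.
* **[NSX]** W. Niu, Z. Shen, Y. Xu, *Convergence rates and interior estimates in homogenization of higher order elliptic systems*, J. Funct. Anal. 274 (2018); arXiv:1706.02072.
* **[NX]** W. Niu, Y. Xu, *Uniform boundary estimates in homogenization of higher order elliptic systems*, arXiv:1709.04097. Numbering refers to the arXiv version.
* **[PV]** J. Pipher, G. Verchota, *Dilation invariant estimates and the boundary Gårding inequality for higher order elliptic operators*, Ann. of Math. 142 (1995).
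* **[Sh1]** Z. Shen, *Boundary estimates in elliptic homogenization*, Anal. PDE 10 (2017), 653–694.
* **[Sh2]** Z. Shen, *Commutator estimates for the Dirichlet-to-Neumann map in Lipschitz domains*, arXiv:1308.6226.
* **[Su1]** T. Suslina, *Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates*, Mathematika 59 (2013).
* **[Su2]** T. Suslina, *Homogenization of the Dirichlet problem for higher-order elliptic equations with periodic coefficients*, Algebra i Analiz 29 (2017).
* **[V]** G. Verchota, *Potentials for the Dirichlet problem in Lipschitz domains*, in Potential Theory – ICPT 94, de Gruyter, 1996.
* **[VV]** G. Verchota, A. Vogel, *Nonsymmetric systems on nonsmooth planar domains*, Trans. Amer. Math. Soc. 349 (1997).
* **[X]** Q. Xu, *Convergence rates for general elliptic homogenization problems in Lipschitz domains*, SIAM J. Math. Anal. 48 (2016).
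* **[Z]** J. Zhuge, *Regularity theory of elliptic systems in $\varepsilon$-scale flat domains*, arXiv:2004.05208.
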